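\documentclass[onecolumn,amsmath,amssymb]{revtex4}
\usepackage{bm}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\bea{\begin{eqnarray}}
\def\eea{\end{eqnarray}}
\def\E{\mathbb{E}}

\begin{document}

\title{On the statistical limit of the measurement of the muon anomalous magnetic moment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how well the spin precession frequency of $N$ muons with dilated lifetime $\gamma\tau$ can be measured when the spins may be prepared in any quantum state. If the initial phase is fitted, as in the ``Muon g-2'' experiment, every unbiased estimate based on the decay positrons has variance at least $1/[\kappa N(\gamma\tau)^2]$, where $\kappa={17\over36}+{\ln2\over3}-{\pi^2\over16}=0.08642$ for the Standard Model decay at tree level. The constant is sharp: for every $N$ an ordinary polarized beam carries at least as much information as any entangled one. For a detector with arbitrary stationary acceptance we find the optimal constant to within $3.4\times10^{-5}$ under the Fermilab conditions. If the phase is known, entanglement helps, and at large $N$ the optimal constant lies between $0.1810$ and $0.1827$, against $0.1728$ for a polarized beam. The natural width of the muon does not enlarge the error of the usual $\chi^2$ fit.
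\end{abstract}
\maketitle

The Fermilab ``Muon g-2'' collaboration has completed its measurement of the muon anomaly with a precision of 127 ppb \cite{FNAL}. The result is consistent with that of the Brookhaven experiment E821 \cite{BNL} and with the 2025 Standard Model prediction \cite{WP}. Its largest uncertainty is statistical, so it is natural to ask how small this uncertainty can be for a given number of muons.

The accepted answer combines classical spin precession \cite{BMT} with the statistics of independent decays \cite{BNL,Stat}. For $N_{\rm hit}$ detected positrons, each weighted by its asymmetry $A$, the frequency $\omega=a_\mu eB/m$ has the variance
\be
\sigma_\omega^2={2\over N_{\rm hit}\langle A^2\rangle T^2}\ ,\qquad T=\gamma\tau\ .
\label{usual}
\ee
Ioannisian \cite{Ioa} argued that an unstable muon needs a quantum treatment. From its Lorentzian line shape he obtained $\sigma_\omega^2=2/(NT^2)$, and he concluded that the $\chi^2$ error is too small.

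Both calculations assume independent muons. Entangled probes have been studied in other settings. Apellaniz {\it et al.} \cite{Ape} bounded the precision of a field gradient measured ideally with randomly placed atoms. Len {\it et al.} \cite{Len} used the channel-extension method \cite{CE} to show that a noisy local readout limits the gain from entanglement to a constant factor. Weak decays were compared with ideal quantum measurements in \cite{Ai} for $\tau$ pairs.

Here the readout is the muon decay itself, and we optimize over all $N$-muon spin states. The main results are the exact optimum (\ref{main}) for a fitted phase, its extension (\ref{det}) to incomplete detectors, and the two-sided estimate (\ref{known}) for a known phase. The last rests on a bound, Eq.~(\ref{Cbound}), that is stronger than any channel-extension bound. We assume noninteracting muons with a common $\gamma$, an exponential decay law, and no manipulation of the spins after injection. The positron mass and radiative corrections are neglected. We label the muons, which can only add information and adds none for the symmetric states used to reach the bounds.

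Let the $z$ axis point along the field and let the other two axes turn with the muon momentum. For an initial spinor $\chi$ the amplitude to decay at time $t\ge0$ is
\be
\psi(t)={e^{-t/2T}\over\sqrt T}\,e^{-i\theta\sigma_z/2}\chi\ ,\qquad \theta=\omega t+\varphi\ ,
\label{amp}
\ee
where $\varphi$ is the initial phase, common to the whole beam. By rotational invariance the decay maps the two spin states to two orthogonal states of the products with equal norms. Thus (\ref{amp}) also describes all that is left after the decay.

The Fourier transform of (\ref{amp}) gives the distribution of the spin projection $\pm{1\over2}$ and the energy shift $E$,
\be
{|\chi_\pm|^2\over2\pi T}\ {1\over(E\mp\omega/2)^2+1/(4T^2)}\ .
\ee
The variable $\pm2E$ is Lorentzian with center $\omega$ and half-width $1/T$, and its Fisher information is $T^2/2$. The variance of Ref.~\cite{Ioa} is therefore that of an experiment which measures the energy and the spin projection in each decay. A storage ring experiment measures the decay time, and at a given $t$ the spinor (\ref{amp}) has turned through a definite angle. The width is already contained in the factor $e^{-t/2T}$. A further average over a Lorentzian frequency would count it twice and would multiply the asymmetry by a spurious factor $e^{-t/T}$. So (\ref{usual}) needs no correction for the natural width.

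We now turn to $N$ muons in an arbitrary spin state $\rho$. For data with likelihood $L$, the Cram\'er--Rao inequality for an unbiased estimate reads
\be
\sigma_\omega^2\ge{1\over I}\ ,\qquad
I=\min_c\Big\{\E\big[(\partial_\omega\ln L-c\,\partial_\varphi\ln L)^2\big]+c^2K\Big\}\ .
\label{I}
\ee
Here $K$ is the Fisher information on $\varphi$ from independent sources: $K=0$ for a fitted phase and $K=\infty$ for a known one. Further free parameters can only lower $I$. A derivative of $\ln L$ is called a score. We shall use the standard fact that the score of reduced data is the conditional expectation of the score of the full data, so that no processing of the data increases the information.

As a benchmark, allow any measurement on all the decay products, including the neutrinos. Purify $\rho$ and apply (\ref{amp}) to each muon. On the resulting state $\partial_\omega-c\,\partial_\varphi$ acts as $-iG$, with $G={1\over2}\sum_i(t_i-c)\sigma_z^i$, and the expectation in (\ref{I}) is at most $4\langle G^2\rangle$ \cite{BC}. Whatever the spin state, the decay times are independent and exponential, so
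\be
\E[(t_i-c)(t_j-c)]=T^2\delta_{ij}+(T-c)^2\ .
\label{times}
\ee
Hence $4\langle G^2\rangle\le NT^2+N^2(T-c)^2$, and
\be
I\le T^2\Big(N+{N^2K\over N^2+K}\Big)\ .
\label{ideal}
\ee
This is the argument of \cite{Ape} with decay times in place of atomic positions. It is far from sharp when the neutrinos escape.

The most that a positron detector can record is the time and the pair $y=(\xi,\bm n)$, where $\xi=2E_e/m$ and $\bm n$ are the energy fraction and the direction in the muon rest frame. The Michel distribution \cite{GH} defines the spin measurement
\be
M(y)=1+\alpha(\xi)\,\bm n\cdot\bm\sigma\ ,\qquad
\alpha={2\xi-1\over3-2\xi}\ ,\qquad
d\nu=2\xi^2(3-2\xi)\,d\xi\,{d\Omega\over4\pi}\ ,
\ee
with $0\le\xi\le1$. Given the times, the outcomes have the density
\be
p={\rm Tr}\Big[\rho\,\bigotimes_{i=1}^N e^{i\theta_i\sigma_z/2}M(y_i)\,e^{-i\theta_i\sigma_z/2}\Big]\ ,\qquad\theta_i=\omega t_i+\varphi\ ,
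\ee
with respect to $\prod_id\nu(y_i)$. Define
\be
s_i={\partial\ln p\over\partial\theta_i}\ ,\qquad
J_{ij}=\E[s_is_j\,|\,t_1,\dots,t_N]\ ,\qquad
D=\sum_iJ_{ii}\ ,\qquad C=\sum_{i,j}J_{ij}\ .
\ee
A change of $\theta_i$ only rotates $\bm n_i$ about $z$, which leaves $d\nu$ unchanged. Therefore $J$ does not depend on the times. The score in (\ref{I}) is $\sum_i(t_i-c)s_i$, and (\ref{times}) gives the exact expression
\be
I=\min_c\big\{T^2D+(T-c)^2C+c^2K\big\}=T^2\Big(D+{CK\over C+K}\Big)\ .
\label{split}
\ee
For a fitted phase only the diagonal of $J$ remains.

The diagonal can be bounded by a calculation with one spin. (A related reduction for ideal measurements appears in the theory of sensor networks \cite{PKD}.) Suppose that a polarization vector $\bm r$ depends on a parameter and has derivative $\bm v$. The information in one positron is
\be
F_M(\bm v)=\int d\nu\,{\alpha^2(\bm n\cdot\bm v)^2\over1+\alpha\,\bm n\cdot\bm r}
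=\int d\nu\,{\alpha^2(\bm n\cdot\bm v)^2\over1-\alpha^2(\bm n\cdot\bm r)^2}\ ,
\label{FM}
\ee
where the second form follows by averaging over $\pm\bm n$. For a rotation about the field the derivative is $\bm w=\hat{\bm z}\times\bm r$. It is perpendicular to $\bm r$, and we denote its length by $r_\perp$. Expanding the last denominator and integrating over the angles, we get
\be
F_M(\bm w)=r_\perp^2\sum_{l\ge1}{\overline{\alpha^{2l}}\,|\bm r|^{2l-2}\over4l^2-1}\le\kappa\,r_\perp^2\ ,\qquad
\kappa=\sum_{l\ge1}{\overline{\alpha^{2l}}\over4l^2-1}\ ,
\label{one}
\ee
where the bar is the average over $\xi$. The sum $\sum_l\alpha^{2l}/(4l^2-1)$ equals ${1\over2}-{1-\alpha^2\over4\alpha}\ln{1+\alpha\over1-\alpha}$. In the variable $\eta=2(1-\xi)=(1-\alpha)/(1+\alpha)$ its average is
\be
\kappa={1\over2}+{1\over4}\int_0^2d\eta\,\Big({1\over1-\eta}-1+3\eta-\eta^2\Big)\ln\eta
={1\over2}+{1\over4}\Big(-{\pi^2\over4}+{4\over3}\ln2-{1\over9}\Big)\ .
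\ee

Now fix the times and all the outcomes except $y_i$. The probability of these outcomes does not depend on $\theta_i$. However entangled $\rho$ may be, they leave spin $i$ in some state with $|\bm r|\le1$, which depends on $\theta_i$ only through its own rotation. The conditional mean of $s_i^2$ is thus $F_M(\bm w)$, and (\ref{one}) gives $J_{ii}\le\kappa$. For independent muons fully polarized across the field, $J_{ij}=\kappa\delta_{ij}$. We have proved that, for a fitted phase and every $N$,
\be
\max_\rho I=\kappa NT^2\ ,\qquad
\kappa={17\over36}+{\ln2\over3}-{\pi^2\over16}=0.086421\dots
\label{main}
\ee
In particular $\sigma_\omega^2\ge11.57/(NT^2)$ for every beam and every positron detector.

The constant cannot be improved. For independent muons with transverse polarization $r<1$ the density is positive, and the derivatives of its logarithm are bounded by polynomials in $t$. The likelihood equations then have a root that is asymptotically normal with variance $1/I$ \cite{LC}, and by (\ref{one}) $I\to\kappa NT^2$ as $r\to1$.

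Biased estimates obey a similar bound, by the van Trees argument \cite{GL}. Draw $\varphi$ uniformly, and draw $\omega$ from a smooth density $g$ of compact support. For any estimate $\hat\omega$, integration by parts gives
$\E[(\hat\omega-\omega)(\partial_\omega\ln L-T\partial_\varphi\ln L+g'/g)]=1$,
because the $\varphi$ derivative integrates to zero over the circle. By the Cauchy--Schwarz inequality the mean square error is at least $(\kappa NT^2+\int g'^2/g\,d\omega)^{-1}$.

A real detector is not symmetric about the field, and it does not record the times of the decays that it misses. Then $J$ depends on the times and (\ref{split}) fails. We can use the periodicity of the precession in place of the symmetry. Let the detector respond to each decay independently, with probabilities that depend only on $(\xi,\bm n)$. The outcome $y$ is now either a hit, recorded with its time, or a miss. The measurement has the form $1+\bm A(y)\cdot\bm\sigma$ with respect to a probability measure $d\mu(y)$, and $s_i$ is defined as before. Let $\bm r_t$ be the vector $\bm r$ rotated through $\omega t$, and put
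\be
f=\sup_{|\bm r|\le1}\int_0^\infty{dt\over T}\,e^{-t/T}\int_{\rm hits}d\mu\
{[\bm A\cdot(\hat{\bm z}\times\bm r_t)]^2\over1+\bm A\cdot\bm r_t}\ .
\label{f}
\ee

Fix $P=2\pi/\omega$ at the true frequency and write $t_i=u_i+Pk_i$, with $0\le u_i<P$ and integer $k_i$. For the exponential law $u_i$ and $k_i$ are independent and $k_i$ is geometric, so that
\be
{\rm Var}(Pk_i)=(1-\epsilon)T^2\ ,\qquad{\rm Var}\,u_i=\epsilon T^2\ ,\qquad
\epsilon=1-{\zeta^2\over\sinh^2\zeta}\ ,\qquad\zeta={\pi\over\omega T}\ .
\ee
Neither the distribution of the outcomes nor the $s_i$ depend on the integers $k_i$.

For an upper bound, enlarge the data by revealing $u_i$ for the missed decays as well. Only their $k_i$ stay hidden, so the score of the enlarged data at $c=T$ is
\be
\sum_i(u_i-\E u_i)\,s_i+P\sum_{\rm hits}(k_i-\E k_i)\,s_i\ .
\ee
Averaging over the $k_i$ shows that the two sums are uncorrelated, and that the second has mean square $(1-\epsilon)T^2\,\E\sum_{\rm hits}s_i^2$. The other muons leave spin $i$ with a polarization which, before its own rotation, is independent of $u_i$. Hence $\E\sum_{\rm hits}s_i^2\le Nf$. The first sum is a conditional expectation of the same sum for the complete positron data, whose mean square is $\epsilon T^2D\le\epsilon\kappa NT^2$.

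For a lower bound, take independent muons with a common polarization. Their informations add, and a hit has the score $(t-c)s$. For every $c$ we have $\E[(t-c)^2\,|\,u,y]\ge{\rm Var}(Pk)$. Dropping the misses and optimizing the polarization, we obtain the first inequality in
\be
(1-\epsilon)f\ \le\ \sup_{\rm product\ \rho}{I\over NT^2}\ \le\ \sup_\rho{I\over NT^2}\ \le\ (1-\epsilon)f+\epsilon\kappa\qquad(K=0)\ .
\label{det}
\ee
This holds for every $N$. At Fermilab $P=4.365\ \mu$s and $T=64.4\ \mu$s, so $\epsilon\simeq3.8\times10^{-4}$ and $\epsilon\kappa<3.4\times10^{-5}$. For any detector with $f\ge0.01$, entanglement adds less than $0.4\%$ to the information.

To compare with (\ref{usual}), let $\bm A$ lie in the plane of the orbit and let $\omega T\to\infty$. The angle $\omega t$ in (\ref{f}) becomes uniform, and
\be
f\to\int_{\rm hits}d\mu\,\big(1-\sqrt{1-A^2}\,\big)=\int_{\rm hits}d\mu\,\Big({A^2\over2}+{A^4\over8}+\dots\Big)\ .
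\ee
The first term reproduces (\ref{usual}), including its factor 2, and the other terms lower the variance.

It remains to treat $K>0$. By (\ref{split}) we need $C$, the information in the complete positron data about a common rotation angle $\theta$. We shall add the muons one at a time, as is done for the quantum Fisher information in \cite{KW}. The new step is to read the spins that have not yet been added with a fixed auxiliary measurement $R$, so that every intermediate information is classical.

Put
\be
q=\overline{\alpha^2}=\int_0^1d\xi\,{2\xi^2(2\xi-1)^2\over3-2\xi}=9\ln3-{29\over3}=0.220844\dots
\ee
With probability $q$ the measurement $R$ is $1+\bm n\cdot\bm\sigma$, with $\bm n$ uniform on the sphere. Otherwise it is $1+\bm e\cdot\bm\sigma$, with $\bm e$ uniform on the unit circle perpendicular to the field. The choice is recorded. Call the informations of these two measurements $F_{\rm sph}$ and $F_{\rm cir}$. The last form of (\ref{FM}) shows that $F_M\le qF_{\rm sph}$. Therefore, for all $\bm r$ and $\bm v$,
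\be
F_R(\bm v)\ge F_M(\bm v)+(1-q)F_{\rm cir}(\bm v)\ .
\label{dom}
\ee
For a rotation about the field,
\be
F_{\rm cir}(\bm w)=\int_0^{2\pi}{d\vartheta\over2\pi}\,{r_\perp^2\sin^2\vartheta\over1+r_\perp\cos\vartheta}=1-b\ ,\qquad b=\sqrt{1-r_\perp^2}\ .
\label{cir}
\ee

Let $Q_j$ be the information about $\theta$ when spins $1,\dots,j$ are rotated through $\theta$ and read with $M$, while the others are not rotated and are read with $R$. We evaluate it at $\theta=0$. Then $Q_0=0$ and $Q_N=C$. We may take $\rho$ of full rank, so that all densities are bounded away from zero. The general case follows by mixing in a small unpolarized part and using Fatou's lemma.

In experiments $j$ and $j-1$ the outcomes of all spins other than $j$ have the same distribution. Given these outcomes, spin $j$ has, before its own rotation, a polarization $\bm r(\theta)$ with derivative $\bm v$. Its own rotation adds $\bm w$ to this derivative. The chain rule for the Fisher information gives
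\be
Q_j-Q_{j-1}=\E\big[F_M(\bm v+\bm w)-F_R(\bm v)\big]\ .
\label{step}
\ee
If $\bm w=0$, the bracket is not positive, by (\ref{dom}). Otherwise write $\bm v=\lambda\bm w+\bm v'$, with $\bm v'$ in the plane of $\hat{\bm z}$ and $\bm r$. Reflection in this plane shows that the quadratic forms $F_M$ and $F_{\rm cir}$ have no cross term between $\bm w$ and $\bm v'$. We use (\ref{dom}), maximize over $\lambda$, and then apply (\ref{one}) and (\ref{cir}). With $\beta=\kappa/(1-q)$,
\bea
F_M(\bm v+\bm w)-F_R(\bm v)&\le&(2\lambda+1)F_M(\bm w)-(1-q)\lambda^2F_{\rm cir}(\bm w)\nonumber\\
&\le&F_M(\bm w)+{F_M(\bm w)^2\over(1-q)F_{\rm cir}(\bm w)}\ \le\ \kappa(1-b^2)(1+\beta+\beta b)\nonumber\\
&\le&\kappa(1+\beta+\beta b-b^2)\ \le\ \kappa(1+\beta/2)^2\ .
\eea
Summing (\ref{step}) over $j$, we find for every $N$ and every state
\be
C\le\kappa_+N\ ,\qquad\kappa_+=\kappa\Big[1+{\kappa\over2(1-q)}\Big]^2=0.09627\dots
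\label{Cbound}
\ee

Channel-extension bounds \cite{CE,Len} cannot reach (\ref{Cbound}), because they remain valid when each muon has a stable partner spin that is measured ideally. If the two form a singlet, the outcome $(\xi,\bm n)$ leaves the partner with the polarization $-\alpha\bm n$ rotated through $-\theta$. An ideal measurement of it yields the information $\alpha^2(1-n_z^2)$. Every such bound is therefore at least $2qN/3=0.147N$.

Spin squeezing comes close to (\ref{Cbound}), just as it saturates the bound for a binary readout in \cite{Len}. There are permutation symmetric states with $\langle\sigma_x^i\rangle\to1$ and $\langle(\sum_i\sigma_y^i)^2\rangle/N\to0$ as $N\to\infty$ \cite{KU}. For these states $D/N\to\kappa$, since $J_{ii}$ is at least the information (\ref{one}) in positron $i$ alone. To estimate $C$, take $H=\sum_ih(y_i)$ with $h=\alpha n_y/(1+\alpha n_x)$. Parity in $n_y$ and $n_z$ gives
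\be
\int d\nu\,hM=\kappa\,\sigma_y\ ,\qquad
\int d\nu\,h^2M=\kappa-(1-\sigma_x)\int d\nu\,h^2\alpha n_x\ .
\ee
The last integral is finite, because $h^2\le2/(1+\alpha n_x)$, whose angular average has only a logarithmic singularity at $\xi=1$. It follows that, at $\theta=0$,
\be
\partial_\theta\E H=\kappa N+o(N)\ ,\qquad
\E H^2=\kappa N+\kappa^2\Big[\Big\langle\Big(\sum_i\sigma_y^i\Big)^2\Big\rangle-N\Big]+o(N)=\kappa(1-\kappa)N+o(N)\ .
\ee
The Cauchy--Schwarz inequality gives $C\ge(\partial_\theta\E H)^2/\E H^2=\kappa N/(1-\kappa)+o(N)$. For a known phase $I=T^2(D+C)$, and so
\be
\kappa+{\kappa\over1-\kappa}-o(1)\ \le\ \sup_\rho{I\over NT^2}\ \le\ \kappa+\kappa_+\qquad(K=\infty)\ .
\label{known}
\ee
The two constants are $0.18102$ and $0.18269$, while a polarized beam gives $2\kappa=0.17284$. We have not closed the remaining gap, which is below one percent.

For intermediate $K$, replacing $C=\kappa N$ by $\kappa_+N$ multiplies the second term of (\ref{split}) by at most $\kappa_+/\kappa$, and for a polarized beam this term does not exceed the first. Entanglement therefore multiplies $I$ by at most $(\kappa+\kappa_+)/2\kappa\simeq1.057$.

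Thus the natural width of the muon gives no reason to enlarge the published error of $a_\mu$. With complete positron data, no entangled beam lowers the statistical limit on $\sigma_\omega$ by more than $2.8\%$, whatever is known about the phase, and none lowers it at all when the phase is fitted. At fixed $N$ and $\gamma$, a larger gain with such data can come only from knowledge of the phase.

\end{document}
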